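# Finite-Sample Inference with the Debiased Lasso without Sparsity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Confidence intervals based on the debiased Lasso are justified by asymptotic arguments. These require a sparse regression vector, or a dimension comparable to the sample size together with further conditions. We show that under a Gaussian design no such condition is needed for validity. For every convex penalty, smooth convex loss and linear contrast, the debiased estimator with degrees-of-freedom adjustment obeys an exponential inequality with no remainder term. This gives closed-form intervals, computed from a single fit, whose coverage is at least nominal for every sample size, dimension, regression vector and noise distribution. A refined interval keeps this guarantee and, when $\|\beta\|_0\log p=o(n)$, has asymptotically the length of the efficient normal interval at an arbitrarily close level. The design covariance may be unknown if more than $p$ covariate vectors, labelled or not, are observed. The inequality also gives finite-sample control of the familywise error rate and the false discovery rate from one penalized fit, with no model for the response.

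## 1. Introduction

Penalized regression estimators are biased, and a standard way to obtain confidence intervals (CIs) from them is to correct the bias in one step. Consider the linear model
$$y_i=x_i^\top\beta+\epsilon_i,\qquad x_i\overset{iid}{\sim}N(0,\Sigma),\qquad i=1,\dots,n, \tag{1}$$
where $\Sigma\in\mathbb R^{p\times p}$ is positive definite and the noise is independent of the covariates. The target is $\theta=a^\top\beta$ for a given loading $a\neq0$. If $\hat\beta$ is the Lasso and $\mathrm{df}$ is its number of nonzero coordinates, the debiased estimator is
$$a^\top\hat\beta+\frac{a^\top\Sigma^{-1}X^\top(y-X\hat\beta)}{n-\mathrm{df}}. \tag{2}$$
It uses the whole sample, and one fit serves all loadings.

### 1.1 The Validity Problem

The original theory of debiasing assumes $\|\beta\|_0\ll\sqrt n/\log p$ (Zhang and Zhang, 2014; van de Geer et al., 2014; Javanmard and Montanari, 2014a). Javanmard and Montanari (2018) raised the question of how much sparsity is really required. For a Gaussian design with known $\Sigma$, the assumption has since been weakened several times, but not removed. The existing guarantees are asymptotic or involve unspecified constants, and they rest on conditions that the analyst cannot check. It has remained open whether (2) supports valid inference at a given sample size with no condition on $\beta$, $p$ or the fit.

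### 1.2 Main Results and Contributions

We answer this question affirmatively.

- Theorem 1 is an exponential inequality that holds for all $n$, $p$, $\beta$, $a$ and noise distributions. It gives an explicit CI with finite-sample coverage. The penalty may be any convex function, and the loss any convex function with Lipschitz gradient.
- Theorem 2 compares the studentized estimator with an exact standard normal variable, with numerical constants. It gives a second finite-sample CI that uses the normal quantile. It also gives asymptotic normality with no restriction on $p/n$.
- Both CIs extend to unknown $\Sigma$ when $N>p$ covariate vectors are available. In sparse models this multiplies the length by $(1-p/N)^{-1/2}$.

The proof shifts one column of the design along the normalized residual of the fit. Convexity makes this shift one-to-one, and its Jacobian is controlled by the degrees of freedom.

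### 1.3 Comparisons with Existing Work

When $\Sigma$ is unknown and there are no unlabelled data, sparsity of order $\sqrt n/\log p$ is needed for CIs of parametric length (Cai and Guo, 2017). For known $\Sigma$, Javanmard and Montanari (2018) allow $\|\beta\|_0=o(n/\log^2p)$ under an additional condition on $\Sigma$. Bellec and Zhang (2022) allow $\|\beta\|_0\log(p/\|\beta\|_0)=o(n)$, using the degrees-of-freedom adjustment of Javanmard and Montanari (2014b).

For bounded $p/n$, Miolane and Montanari (2021) and Celentano et al. (2023) obtain coverage on average over coordinates. The closest work is Bellec and Zhang (2023), extended to robust losses by Bellec et al. (2022). It proves asymptotic normality for individual loadings when $p/n$ is bounded, under strong convexity or sparsity if $p\ge n$. We use their decomposition of the design, and Lemma 3 below is a version of their derivative formula. They work with first and second moments through Stein's identities. We instead use a nonlinear Gaussian change of variables, in the manner of Ramer (1974).

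Exact inference under a Gaussian design is already possible by other means. The conditional randomization test (Candès et al., 2018) and its leave-one-out versions (Liu et al., 2022; Celentano et al., 2023) have exact level. In general they require a new fit for each loading and each hypothesized value, and they do not describe the estimator (2). Liu (2024) approximates such refits asymptotically. Sample splitting (Cai and Guo, 2017) avoids refitting but loses efficiency. Our treatment of unknown $\Sigma$ follows the conditioning idea of Huang and Janson (2020).

### 1.4 Organization

Section 2 constructs the intervals. Section 3 establishes their validity, and Section 4 studies their length. Section 5 treats variable selection, and Section 6 discusses limitations. The proofs are in Section 7.

### 1.5 Notation

We write $\|\cdot\|$ for the Euclidean norm, $Z$ for a standard normal variable, and $z_\alpha$ for its upper $\alpha$ quantile. $P_A$ is the orthogonal projection onto the column space of $A$. For $\nu\ge0$, the symbol $(t)_+^\nu$ means $t^\nu$ if $t>0$ and $0$ otherwise.

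## 2. Methodology

### 2.1 The Fit and Its Bias Correction

Let $X\in\mathbb R^{N\times p}$ have independent $N(0,\Sigma)$ rows, of which the first $n\le N$ are labelled as in (1). Let $J$ be the projection of $\mathbb R^N$ onto the first $n$ coordinates. Take any measurable solution
$$\hat\beta\in\arg\min_{b\in\mathbb R^p}\ \{L(w-Xb)+g(b)\}, \tag{3}$$
where $w$ is the response vector padded with zeros. The penalty $g$ is closed, proper and convex. The loss $L$ is convex, depends only on the first $n$ coordinates, and has a 1-Lipschitz gradient. The squared and Huber losses are examples. Except in Section 5, $L$ and $g$ are fixed in advance.

Put $\tau=(a^\top\Sigma^{-1}a)^{-1/2}$. We define a vector $u$ and a projection $\Pi$ in two settings.

- **(K)** $\Sigma$ is known. Take $N=n$, $u=\tau^2X\Sigma^{-1}a$ and $\Pi=I$.
- **(U)** $\Sigma$ is unknown and $N>p$. Take
$$u=\frac{X(X^\top X)^{-1}a}{a^\top(X^\top X)^{-1}a},\qquad \Pi=I-P_X+\frac{uu^\top}{\|u\|^2}.$$

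We treat $\tau$ as known until Section 2.4.

Let $\psi=\nabla L(w-X\hat\beta)$, which is the residual under squared loss. Let $V=\partial\psi/\partial w$ be its derivative when (3) is re-solved with $X$ fixed. Let $\mathcal R$ be the event that the solution set of (3) is nonempty and bounded, $V$ exists, and $\Pi\psi\ne0$. For the Lasso with noise having a density, the first two requirements hold almost surely. On $\mathcal R$ define
$$\rho=\|\Pi\psi\|,\qquad \omega=\frac{\Pi\psi}{\rho},\qquad \nu=\operatorname{tr}\{(\Pi-\omega\omega^\top)V\},\qquad q=\frac{u^\top\psi}{\tau\rho}.$$
We will see that $0\le\nu\le n$. Outside $\mathcal R$, or if $\nu=0$, every interval below is defined to be $\mathbb R$.

With $\hat\theta=a^\top\hat\beta$, the debiased estimator and its standard error are
$$\hat\theta^{d}=\hat\theta+q\cdot\mathrm{se},\qquad \mathrm{se}=\frac{\rho}{\tau\nu}. \tag{4}$$
For the Lasso in setting (K), with support $S$, we have $V=I-P_{X_S}$ (Tibshirani and Taylor, 2012). Hence
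$$\nu=n-|S|-1+\|P_{X_S}\psi\|^2/\|\psi\|^2,$$
and (4) is (2) with the denominator changed by at most one.

### 2.2 A Closed-Form Interval

Write $\kappa=\tau(\hat\theta-\theta)/\rho$ for the normalized error of the plug-in estimator. For $\lambda\in\mathbb R$ let
$$E_\lambda(\theta)=\exp(-\lambda q-\lambda^2/2)\,(1-\lambda\kappa)_+^{\nu}\,\mathbf 1_{\mathcal R}. \tag{5}$$
At the true $\theta$, this statistic has expectation at most one. Take $\lambda=\sqrt{2\log(2/\alpha)}$ and retain the values of $\theta$ for which both $E_\lambda(\theta)$ and $E_{-\lambda}(\theta)$ are at most $2/\alpha$. The result is
$$W(\alpha)=\left[\hat\theta-\frac{\rho}{\lambda\tau}\left\{e^{\lambda(\lambda-q)/\nu}-1\right\},\ \ \hat\theta+\frac{\rho}{\lambda\tau}\left\{e^{\lambda(\lambda+q)/\nu}-1\right\}\right]. \tag{6}$$
Replacing $e^t-1$ by $t$ in (6) gives $\hat\theta^d\pm\lambda\,\mathrm{se}$.

### 2.3 A Refined Interval

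The multiplier $\sqrt{2\log(2/\alpha)}$ is equivalent to $z_{\alpha/2}$ as $\alpha\to0$, which suits simultaneous inference. At a fixed level it is larger than $z_{\alpha/2}$, and we now remove this loss.

Fix $0<\gamma<\alpha<1$ and set $s_j=2^{-j}$ and $t_j=\sqrt{2\log(4/\gamma)+2j}$. Let $\hat\jmath$ be the largest $j\ge1$ such that
$$t_j\le\sqrt n,\qquad |q|\le s_j\sqrt n,\qquad W(\gamma/2)\subset\Big[\hat\theta-\frac{s_j\rho}{\tau\sqrt n},\ \hat\theta+\frac{s_j\rho}{\tau\sqrt n}\Big]. \tag{7}$$
Define
$$\mathrm{CI}=\hat\theta^d\pm\big(z_{(\alpha-\gamma)/2}+6s_{\hat\jmath}t_{\hat\jmath}\big)\,\mathrm{se}. \tag{8}$$
If no $j$ satisfies (7), put $\mathrm{CI}=W(\gamma/2)$. The interval (6) is thus used to certify from the data that a normal approximation is accurate.

### 2.4 Unknown Covariance

In setting (U), the intervals depend on $\Sigma$ only through the scalar $\tau$. Since $\|u\|^2/\tau^2\sim\chi^2_{N-p+1}$, there is an exact equal-tailed $1-\alpha_0$ confidence interval $\mathcal T$ for $\tau$. Following Berger and Boos (1994), we compute (6) or (8) at each $\tau'\in\mathcal T$ and report the convex hull of the union.

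## 3. Theoretical Properties

### 3.1 Model Assumption

The only probabilistic property used for validity is the following.

**(A)** There is a $\sigma$-field $\mathcal F$ such that $L$, $g$, $\Pi$, $X-ua^\top$ and $J(w-\theta u)$ are $\mathcal F$-measurable, and $z=u/\tau$ has conditional law $N(0,\Pi)$ given $\mathcal F$.

Section 7.1 verifies (A) in both (K) and (U), for every $\beta\in\mathbb R^p$ and every noise vector independent of $X$. The noise need not have independent coordinates or finite moments.

### 3.2 An Exponential Inequality

**Theorem 1.** *Under (A), for every $\lambda\in\mathbb R$ and every $\mathcal F$-measurable $\mu$ in the range of $\Pi$,*
$$\mathbb E\Big[\exp\Big\{-\lambda\langle z,\omega-\mu\rangle-\frac{\lambda^2}{2}\|\omega-\mu\|^2\Big\}(1-\lambda\kappa)_+^\nu\,\mathbf 1_{\mathcal R}\ \Big|\ \mathcal F\Big]\le1. \tag{9}$$
*In particular, taking $\mu=0$ gives $\mathbb E\,E_\lambda(\theta)\le1$.*

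Define $\xi=q+\nu\kappa$. When $\nu>0$, this is the studentized error $(\hat\theta^d-\theta)/\mathrm{se}$.

**Corollary 1.** *Under (A), $\mathbb P\{\theta\in W(\alpha)\}\ge1-\alpha$. Moreover, for every $\lambda>0$,*
$$\mathbb P\big\{\mathcal R,\ \lambda|\kappa|\le\tfrac12,\ |\xi|\ge\lambda(1+\nu\kappa^2)\big\}\le2e^{-\lambda^2/2}. \tag{10}$$

For $M$ loadings, the intervals $W(\alpha/M)$ therefore cover simultaneously with probability at least $1-\alpha$. All of them come from the same $\hat\beta$.

### 3.3 Normal Approximation and Coverage

For $s>0$ let
$$\mathcal G(s)=\mathcal R\cap\{\sqrt n|\kappa|\le s,\ |q|\le s\sqrt n\}.$$

**Theorem 2.** *Assume (A). Let $s_1>\dots>s_m>0$ and $t_1,\dots,t_m\in(0,\sqrt n]$. For every nonempty interval $I$,*
$$\mathbb P\Big[\bigcup_{j=1}^m\big\{\mathcal G(s_j),\ \operatorname{dist}(\xi,I)>6s_jt_j\big\}\Big]\le\mathbb P(Z\notin I)+3\sum_{j=1}^me^{-t_j^2/2}.$$

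**Corollary 2.** *Under (A), $\mathbb P(\theta\in\mathrm{CI})\ge1-\alpha$. In setting (U), the intervals of Section 2.4 have coverage at least $1-\alpha-\alpha_0$.*

**Corollary 3.** *Consider any sequence of problems satisfying (A) with $n\to\infty$. If $\mathbb P(\mathcal R)\to1$ and $\sqrt n\,\kappa\to0$ in probability, then $\xi\to N(0,1)$ in distribution.*

The condition of Corollary 3 says that the plug-in error in the direction $a$ is small relative to a typical residual. The estimator $\hat\beta$ as a whole need not be consistent. A condition of this kind also appears in Bellec and Zhang (2023). Here it is the only condition besides $\mathbb P(\mathcal R)\to1$.

## 4. Length and Efficiency

Let $n\to\infty$ with $\alpha,\gamma,\alpha_0$ fixed, and consider $M$ deterministic loadings with $\log M=o(n)$. The following condition is used only to analyse length.

**(B)** For some $c>0$, with probability tending to one, $\mathcal R$ holds and $\nu\ge cn$ for all $M$ loadings. The maximum of $\sqrt n|\kappa|$ over the loadings tends to zero in probability.

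**Theorem 3.** *Assume (B), in setting (K) or (U).*

*(a) For $M=1$, the endpoints of $\mathrm{CI}$ are $\hat\theta^d\pm\{z_{(\alpha-\gamma)/2}+o_P(1)\}\,\mathrm{se}$.*

*(b) Uniformly over the loadings, the endpoints of $W(\alpha/M)$ are $\hat\theta^d\pm\{1+o_P(1)\}\sqrt{2\log(2M/\alpha)}\,\mathrm{se}$.*

*Both statements also hold for the intervals of Section 2.4, with each $\mathcal T$ of level $1-\alpha_0/M$.*

We now specialize to consistent least squares fits.

**(S)** The loss is $L(e)=\|Je\|^2/2$, the noise is $N(0,\sigma^2I_n)$ with $\sigma>0$ fixed, and the solution set of (3) is almost surely nonempty and bounded. With $\mathrm{df}=n-\operatorname{tr}V$,
$$\|\Sigma^{1/2}(\hat\beta-\beta)\|+n^{-1/2}\|JX(\hat\beta-\beta)\|+\mathrm{df}/n=o_P(1).$$

Condition (S) holds for the Lasso with $g(b)=C\sigma\sqrt{n\log p}\,\|b\|_1$ and $C$ large, provided that $p\to\infty$, $(1+\|\beta\|_0)\log p=o(n)$, and the eigenvalues of $\Sigma$ are bounded away from zero and infinity. In that case both squared error terms are $O_P(\|\beta\|_0\log p/n)$ (Bickel et al., 2009; Raskutti et al., 2010), and $\mathrm{df}=O_P(\|\beta\|_0)$ (Belloni and Chernozhukov, 2013).

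**Corollary 4.** *Let $\pi_n=1$ in setting (K) and $\pi_n=1-p/N$ in setting (U). Assume (S) and $\liminf\pi_n>0$. Then (B) holds and, uniformly over the loadings,*
$$\mathrm{se}=\{1+o_P(1)\}\ \sigma\sqrt{\frac{a^\top\Sigma^{-1}a}{n\pi_n}}.$$

The information bound for $\theta$ in model (1) is $\sigma^2a^\top\Sigma^{-1}a/n$. Thus, for known $\Sigma$, the interval (8) is valid on all of $\mathbb R^p$, and at sparse $\beta$ it has asymptotically the length of the efficient normal interval of level $1-\alpha+\gamma$. Here $\gamma$ may be arbitrarily small.

For unknown $\Sigma$, having $N=2p$ covariate vectors costs a factor $\sqrt2$ in length. At that sample size the sample covariance is not consistent in operator norm.

## 5. Variable Selection without a Response Model

Let $(x_i,y_i)$ be i.i.d. with $x_i\sim N(0,\Sigma)$ and $\Sigma$ known. The law of $y_i$ given $x_i$ is now arbitrary. Let $H_j$ be the hypothesis that the response is independent of the $j$th covariate given the others.

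Fit (3) with $w=0$, allowing $L$ and $g$ to depend on the response vector. For $y_i\in\{-1,1\}$, for instance, the choice $L(e)=4\sum_i\log(1+e^{y_ie_i})$ gives penalized logistic regression. With an $\ell_1$ penalty and $D=\nabla^2L$ evaluated at the fit,
$$V=D-DX_S(X_S^\top DX_S)^{-1}X_S^\top D$$
whenever the support $S$ is locally constant and the inverse exists.

Fix $\lambda>0$. Let $\mathcal E_j=\{E_\lambda(0)+E_{-\lambda}(0)\}/2$, computed as in (K) with $a$ equal to the $j$th coordinate vector.

**Corollary 5.** *If $H_j$ holds, then $\mathbb E\,\mathcal E_j\le1$. Rejecting every $H_j$ with $\mathcal E_j\ge p/\alpha$ controls the familywise error rate at level $\alpha$. Let $\hat k$ be the largest $k$ such that at least $k$ of the $\mathcal E_j$ are at least $p/(\alpha k)$, with $\hat k=0$ if there is none. Rejecting the $\hat k$ hypotheses with the largest $\mathcal E_j$ controls the false discovery rate at level $\alpha$.*

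The second procedure is the e-BH procedure of Wang and Ramdas (2022). Neither procedure needs knockoff variables, resampling or refitting.

## 6. Discussion

Under a Gaussian design, sparsity affects the length of debiased intervals but is not needed for their validity. The results have four limitations.

First, the proof needs the exact conditional normality in (A). Second, when $\Sigma$ is unknown it needs $N>p$. Third, the penalty must be chosen in advance, although any data-driven choice among $K$ fixed penalties is covered by dividing the error level by $K$. Fourth, the constant 6 in (8) has not been optimized, so (6) may be shorter than (8) at moderate sample sizes.

## 7. Proofs

### 7.1 Verification of (A)

Put $u_0=\tau^2X\Sigma^{-1}a$ and $B=X-u_0a^\top$. These are jointly Gaussian and uncorrelated, so $u_0\sim N(0,\tau^2I_N)$ is independent of $(B,\epsilon)$. In setting (K), take $\mathcal F=\sigma(B,\epsilon)$.

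In setting (U), the column space of $B$ is $\{Xv:a^\top v=0\}$. The vector $u$ is orthogonal to this space, and $u_0-u$ belongs to it. Hence $\Pi=I-P_B$ has rank $N-p+1$, and $u=\Pi u_0$. Take $\mathcal F=\sigma(B,(I-\Pi)u_0,\epsilon)$. Then $u$ has conditional law $N(0,\tau^2\Pi)$, and $X-ua^\top=B+(I-\Pi)u_0a^\top$ is $\mathcal F$-measurable.

In both settings, the first $n$ coordinates of $w-\theta u$ are those of $(X-ua^\top)\beta$ plus $\epsilon$. This proves (A).

### 7.2 Three Deterministic Lemmas

Condition on $\mathcal F$. Then $X_0=X-ua^\top$, $w_0=J(w-\theta u)$ and the range $\mathcal U$ of $\Pi$ are fixed. For $u\in\mathcal U$ and $v\in\mathbb R^N$ define
$$Q(b;u,v)=L\big(v-X_0b-u\,h(b)\big)+g(b),\qquad h(b)=a^\top b-\theta .$$
Problem (3) is the case $v=w_0$. Let $Q^*(u,v)$ be the minimal value and $\mathcal S(u,v)$ the set of minimizers. Write $\psi$ for $\nabla L$ evaluated at $v-X_0b-uh(b)$. Then $b\in\mathcal S(u,v)$ if and only if
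$$X_0^\top\psi+(u^\top\psi)\,a\in\partial g(b). \tag{11}$$

**Lemma 1.** *If $\mathcal S(u,v)$ is nonempty and bounded, then $\mathcal S$ is nonempty and uniformly bounded near $(u,v)$. As $(u',v')\to(u,v)$, every limit point of minimizers lies in $\mathcal S(u,v)$.*

*Proof.* Fix $b_0\in\mathcal S(u,v)$ and let $R$ exceed the diameter of this set. Suppose that $(u_k,v_k)\to(u,v)$ and that $Q(b_k;u_k,v_k)\le Q(b_0;u_k,v_k)$ with $\|b_k-b_0\|\ge R$. By convexity we may take $\|b_k-b_0\|=R$. By lower semicontinuity, any limit point of $b_k$ lies in $\mathcal S(u,v)$, which is impossible. So near $(u,v)$ the sublevel set through $b_0$ is closed and lies in a fixed ball. This gives the first claim, and lower semicontinuity gives the second. ∎

**Lemma 2.** *For $i=1,2$, let $b_i\in\mathcal S(u_i,v_i)$, with corresponding $\psi_i$ and $h_i$. Then*
$$\|\psi_1-\psi_2\|^2\le\langle v_1-v_2,\psi_1-\psi_2\rangle+\langle u_1-u_2,\ h_1\psi_2-h_2\psi_1\rangle. \tag{12}$$

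*Proof.* A convex function with 1-Lipschitz gradient satisfies $\|\nabla L(e)-\nabla L(e')\|^2\le\langle\nabla L(e)-\nabla L(e'),e-e'\rangle$ (Baillon and Haddad, 1977). Therefore
$$\|\psi_1-\psi_2\|^2\le\langle\psi_1-\psi_2,\ v_1-v_2-X_0(b_1-b_2)-h_1u_1+h_2u_2\rangle.$$
By (11) and the monotonicity of $\partial g$,
$$0\le\langle\psi_1-\psi_2,X_0(b_1-b_2)\rangle+(h_1-h_2)(u_1^\top\psi_1-u_2^\top\psi_2).$$
Adding the two inequalities gives (12). ∎

We record three consequences.

(i) The vector $\psi=\psi(u,v)$ does not depend on the choice of minimizer. It is 1-Lipschitz in $v$, and it is continuous wherever Lemma 1 applies.

(ii) The function $Q^*(u,\cdot)$ is convex and is touched from above by the smooth function $Q(b;u,\cdot)$, so its gradient is $\psi$. Hence $V$ is a Hessian and is symmetric. By (12), $\|Ve\|^2\le e^\top Ve$ for all $e$. Since also $\psi=J\psi$, we obtain $0\preceq V\preceq J$, and so $0\le\nu\le n$.

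(iii) Take $v_1=v_2=w_0$ and suppose $\rho_1,\rho_2>0$. The left side of (12) is at least $\|\rho_1\omega_1-\rho_2\omega_2\|^2\ge\rho_1\rho_2\|\omega_1-\omega_2\|^2$. On the right side we may replace $\psi_i$ by $\Pi\psi_i=\rho_i\omega_i$. Dividing by $\rho_1\rho_2$ gives
$$\|\omega_1-\omega_2\|^2\le\langle z_1-z_2,\ \kappa_1\omega_2-\kappa_2\omega_1\rangle. \tag{13}$$

From now on we regard $\mathcal R$ as a set of values of $z=u/\tau\in\mathcal U$.

**Lemma 3.** *For almost every $z\in\mathcal R$ with $\kappa\ne0$, the map $z\mapsto\omega$ is differentiable at $z$. Its derivative satisfies*
$$(D\omega)\,e=-\kappa(\Pi-\omega\omega^\top)Ve\qquad\text{for all }e\in\mathcal U\cap\omega^\perp .$$

*Proof.* We first prove differentiability. By Lemma 1, each point under consideration has a convex neighbourhood on which all minimizers satisfy $|h|\le K$ for some $K$. On that neighbourhood,
$$f(u)=K^2\|u\|^2/2-Q^*(u,w_0)$$
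is a supremum of the convex functions $K^2\|u\|^2/2-Q(b;u,w_0)$, and so is convex. For every minimizer, $K^2u+h\Pi\psi\in\partial f(u)$.

We use Alexandrov's theorem in the form due to Mignot (1976). It states that for almost every $u$ there is a linear map $H$ with
$$\sup_{\zeta\in\partial f(u')}\|\zeta-\nabla f(u)-H(u'-u)\|=o(\|u'-u\|).$$
At such a point, $h\Pi\psi$ is unique and differentiable, whichever minimizers are chosen nearby. Since $\Pi\psi$ is continuous and nonzero, $h$ is unique and continuous at this point. As $h\neq0$, the vector $\omega=\operatorname{sign}(h)\,h\Pi\psi/\|h\Pi\psi\|$ is differentiable there.

To compute the derivative, fix $e\in\mathcal U\cap\omega^\perp$ and choose $b_t\in\mathcal S(u,w_0-t\,h\,e)$ for small $t$. Let $\psi_t,\omega_t,h_t$ be the corresponding quantities. By the definition of $V$,
$$\psi_t=\psi-t\,h\,Ve+o(t).$$
Lemma 1 and the uniqueness of $h$ give $h_t\to h$. Put $e_t=e-\langle e,\omega_t\rangle\omega_t$. Then $e_t\in\mathcal U$, $e_t\perp\psi_t$ and $e_t=e+O(t)$. Define
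$$u_t=u+\frac{t\,h}{h_t}\,e_t=u+te+o(t),\qquad v_t=w_0-t\,h\,(e-e_t)=w_0+O(t^2).$$
Moving from $(u,w_0-t\,h\,e)$ to $(u_t,v_t)$ changes neither the argument of $L$ at $b_t$ nor the inner product of $u$ with $\psi_t$. By (11), $b_t\in\mathcal S(u_t,v_t)$, so $\psi(u_t,v_t)=\psi_t$. The Lipschitz property in (i) now gives
$$\psi(u_t,w_0)=\psi-t\,h\,Ve+o(t).$$
Projecting by $\Pi$ and normalizing shows that the derivative of $\omega$ with respect to $u$, in the direction $e$, is $-(h/\rho)(\Pi-\omega\omega^\top)Ve$. The claim follows from $u=\tau z$. ∎

### 7.3 Proof of Theorem 1 and Corollaries 1 and 5

Fix $\lambda$ and $\mu\in\mathcal U$. On $\mathcal D=\{z\in\mathcal R:\lambda\kappa<1\}$ define
$$T(z)=z+\lambda\{\omega(z)-\mu\}.$$

*Step 1: $T$ is one-to-one on $\mathcal D$.* If $T(z_1)=T(z_2)$, then $z_1-z_2=-\lambda(\omega_1-\omega_2)$. For unit vectors,
$$\langle\omega_1-\omega_2,\omega_1\rangle=-\langle\omega_1-\omega_2,\omega_2\rangle=\tfrac12\|\omega_1-\omega_2\|^2.$$
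Substituting into (13) gives
$$\|\omega_1-\omega_2\|^2\le\tfrac12(\lambda\kappa_1+\lambda\kappa_2)\|\omega_1-\omega_2\|^2.$$
Since $\lambda\kappa_i<1$, this forces $\omega_1=\omega_2$ and hence $z_1=z_2$.

*Step 2: the Jacobian.* By (13), $\omega$ is constant on $\mathcal D_0=\mathcal D\cap\{\kappa=0\}$. There $T$ is a translation, with Jacobian $1=(1-\lambda\kappa)^\nu$.

Let $\mathcal D_1$ consist of the points of $\mathcal D\setminus\mathcal D_0$ at which Lemma 3 holds. The rest of $\mathcal D\setminus\mathcal D_0$ is a null set. Since $\|\omega\|=1$, the range of $D\omega$ lies in $\mathcal U\cap\omega^\perp$. So $DT$ is block triangular with respect to the splitting $\mathcal U=\mathbb R\omega\oplus(\mathcal U\cap\omega^\perp)$, and
$$\det DT=\prod_i(1-\lambda\kappa\,\eta_i).$$
Here $\eta_i\in[0,1]$ are the eigenvalues of the compression of $V$ to $\mathcal U\cap\omega^\perp$, and $\sum_i\eta_i=\nu$. Concavity gives $\log(1-\lambda\kappa\eta)\ge\eta\log(1-\lambda\kappa)$ for $\eta\in[0,1]$. Hence $\det DT\ge(1-\lambda\kappa)^\nu$.

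*Step 3: change of variables.* Suppose that a map $T$ is one-to-one on a measurable set $A$ and differentiable relative to $A$ at each of its points. Then $T(A)$ is measurable and $\int_{T(A)}f=\int_A(f\circ T)\,|\det DT|$ for integrable $f$ (Fremlin, 2001, Theorem 263D).

Apply this on $\mathcal D_0$ and on $\mathcal D_1$, with $f$ equal to the standard normal density $\varphi$ on $\mathcal U$. The two images are disjoint by Step 1, so
$$\int_{\mathcal D}\varphi(T(z))\,(1-\lambda\kappa)^\nu\,dz\le1. \tag{14}$$
Since $\varphi(T(z))=\varphi(z)\exp\{-\lambda\langle z,\omega-\mu\rangle-\lambda^2\|\omega-\mu\|^2/2\}$, this is (9). The last claim of Theorem 1 uses $q=\langle z,\omega\rangle$. ∎

*Proof of Corollary 1.* Let $e^{\lambda^2/2}=2/\alpha$ with $\lambda>0$. If $\theta$ lies above the upper endpoint of (6), then $1-\lambda\kappa>e^{\lambda(\lambda+q)/\nu}$, that is, $E_\lambda(\theta)>2/\alpha$. If $\theta$ lies below the lower endpoint, then $E_{-\lambda}(\theta)>2/\alpha$. Markov's inequality gives the coverage.

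For (10), we use
$$\log(1-x)\ge-x-x^2\qquad(|x|\le\tfrac12). \tag{15}$$
On $\mathcal R\cap\{\lambda|\kappa|\le\frac12\}$ it gives $\log E_{\pm\lambda}(\theta)\ge\mp\lambda\xi-\lambda^2/2-\lambda^2\nu\kappa^2$. On the event in (10), one of $E_{\pm\lambda}(\theta)$ is therefore at least $e^{\lambda^2/2}$. Apply Markov's inequality again. ∎

*Proof of Corollary 5.* Here $u=X_j-\mathbb E(X_j\mid X_{-j})$, where $X_j$ is the $j$th column. Under $H_j$, condition (A) holds with $\theta=0$ and $\mathcal F=\sigma(X_{-j},y)$. Theorem 1 gives $\mathbb E\,\mathcal E_j\le1$, and the familywise bound follows from Markov's inequality. Every hypothesis rejected by the second procedure has $1/\hat k\le\alpha\mathcal E_j/p$. So the false discovery proportion is at most $(\alpha/p)\sum_{j\text{ null}}\mathcal E_j$, whose expectation is at most $\alpha$. ∎

### 7.4 Proof of Theorem 2 and Corollaries 2 and 3

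We continue to condition on $\mathcal F$. Every $\omega$ lies in the fixed subspace $\Pi J\mathbb R^N$, which has dimension at most $n$. Let $\bar z$ be the projection of $z$ onto this subspace. Gaussian concentration gives $\mathbb P(\|\bar z\|>2\sqrt n)\le e^{-n/2}\le e^{-t_1^2/2}$.

The sets $G_j=\mathcal G(s_j)\cap\{\|\bar z\|\le2\sqrt n\}$ decrease with $j$. If all are empty, the theorem follows from the last bound. Otherwise fix a point $z_*$ in the last nonempty one, with associated values $\kappa_*$ and $q_*$, and put $\mu=\omega(z_*)$. Then $z_*$ belongs to every nonempty $G_j$. Since $\mu$ is a fixed unit vector in $\mathcal U$, the variable $\langle z,\mu\rangle$ is standard normal.

Let $z\in G_j$, and write $s=s_j$, $t=t_j$ and $d=\|\omega-\mu\|$. By (13),
$$d^2\le\langle z-z_*,\kappa\mu-\kappa_*\omega\rangle=(\kappa-\kappa_*)(q-q_*)+\langle\kappa_*\bar z_*-\kappa\bar z,\ \omega-\mu\rangle\le4s^2+4sd.$$
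Hence $d\le(2+2\sqrt2)s$, so $d^2\le24s^2$.

Put
$$\Delta=\xi-\langle z,\mu\rangle=\langle z,\omega-\mu\rangle+\nu\kappa,$$
and take $\lambda=\pm t/(6s)$. On $G_j$ we have $|\lambda\kappa|\le1/6$ and $\nu\kappa^2\le s^2$. By (14) and (15),
$$\mathbb E\big[\exp(-\lambda\Delta-13\lambda^2s^2)\,\mathbf 1_{G_j}\big]\le1.$$
Markov's inequality now gives
$$\mathbb P(G_j,\ |\Delta|>6st)\le2\exp(-t^2+13t^2/36)\le2e^{-t^2/2}.$$

On the event in Theorem 2, at least one of the following occurs: $\|\bar z\|>2\sqrt n$; $\langle z,\mu\rangle\notin I$; or $z\in G_j$ and $|\Delta|>6s_jt_j$ for some $j$. Summing these probabilities proves the bound conditionally on $\mathcal F$. The event in the theorem does not involve $z_*$, so the bound can be integrated over $\mathcal F$. ∎

*Proof of Corollary 2.* Suppose that $\theta\in W(\gamma/2)$ but $\theta\notin\mathrm{CI}$. Then $\hat\jmath$ exists, $\mathcal G(s_{\hat\jmath})$ holds by (7), and $|\xi|>z_{(\alpha-\gamma)/2}+6s_{\hat\jmath}t_{\hat\jmath}$. Apply Theorem 2 to all $j$ with $t_j\le\sqrt n$, taking $I=[-z_{(\alpha-\gamma)/2},z_{(\alpha-\gamma)/2}]$. Together with Corollary 1, this gives
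$$\mathbb P(\theta\notin\mathrm{CI})\le\frac\gamma2+(\alpha-\gamma)+\frac{3\gamma}{4}\sum_{j\ge1}e^{-j}\le\alpha.$$
The statement for Section 2.4 follows from $\mathbb P(\tau\notin\mathcal T)=\alpha_0$. ∎

*Proof of Corollary 3.* By (10) with $\lambda=n^{1/4}$, we have $|q|\le|\xi|+n|\kappa|=o_P(\sqrt n)$. So there is a deterministic sequence $s\to0$, with $s\ge1/n$, such that $\mathbb P\{\mathcal G(s)\}\to1$. Apply Theorem 2 with $m=1$ and $t=s^{-1/2}$ to the half-lines $(-\infty,x]$ and $[x,\infty)$. Since $st\to0$ and $t\to\infty$, the distribution function of $\xi$ converges to that of $Z$. ∎

### 7.5 Proof of Theorem 3 and Corollary 4

All bounds in this section are uniform over the $M$ loadings. Choose $\lambda_n=o(\sqrt n)$ with $Me^{-\lambda_n^2/2}\to0$. By (10), (B) and a union bound, with probability tending to one,
$$|q|\le\lambda_n(1+n\kappa^2)+n|\kappa|=o_P(\sqrt n). \tag{16}$$

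Let primes denote quantities computed with $\tau'$ in place of $\tau$, where $\tau'=\tau$ or $\tau'\in\mathcal T$. In setting (U) we have $N-p+1\ge\nu\ge cn$. Chi-square tail bounds then give $\sup_{\tau'}|\tau'/\tau-1|=O_P(\sqrt{\log(2M)/n})$. Since $q'=q\tau/\tau'$ and $\mathrm{se}'=\mathrm{se}\cdot\tau/\tau'$, it follows from (16) that
$$q'=o_P(\sqrt n),\qquad \mathrm{se}'=\{1+o_P(1)\}\,\mathrm{se},\qquad \hat\theta^{d\prime}-\hat\theta^d=o_P\big(\sqrt{\log(2M)}\big)\,\mathrm{se}. \tag{17}$$

For $\lambda=o(\sqrt n)$, the exponents in (6) tend to zero. Using $e^x-1=x+O(x^2)$, the endpoints of (6) are
$$\hat\theta^{d\prime}\pm\lambda\,\mathrm{se}'\big[1+O\{(\lambda+|q'|)^2/\nu\}\big]=\hat\theta^{d\prime}\pm\lambda\,\mathrm{se}'\{1+o_P(1)\}. \tag{18}$$
Taking $\lambda=\sqrt{2\log(2M/\alpha)}$ and using (17) proves (b).

For (a), take $M=1$. By (17) and (18), the interval $W(\gamma/2)$ lies within $o_P(\sqrt n)\,\mathrm{se}'=o_P\{\rho/(\tau'\sqrt n)\}$ of $\hat\theta$. So each fixed $j$ satisfies (7) for all $\tau'$, with probability tending to one. Hence $s_{\hat\jmath}t_{\hat\jmath}\to0$ in probability, uniformly in $\tau'$, and (a) follows from (17). ∎

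*Proof of Corollary 4.* Let $\Pi_0=I$ in setting (K) and $\Pi_0=I-P_X$ in setting (U). The diagonal entries of $\Pi_0$ lie in $[0,1]$, are exchangeable, and have the fixed sum $N\pi_n$. They are therefore nonpositively correlated, and $\operatorname{tr}(\Pi_0J)=n\pi_n+O_P(\sqrt n)$.

Since $0\preceq V\preceq J$ and $\operatorname{tr}(J-V)=\mathrm{df}$,
$$|\nu-\operatorname{tr}(\Pi_0J)|\le\mathrm{df}+1,\qquad\text{so}\qquad\nu=n\pi_n\{1+o_P(1)\}.$$

Pad $\epsilon$ with zeros. Given $X$, the variable $\|\Pi_0\epsilon\|^2$ has mean $\sigma^2\operatorname{tr}(\Pi_0J)$ and variance at most $2\sigma^4n$. By (S), $\|\psi-\epsilon\|=o_P(\sqrt n)$. Hence
$$\|\Pi_0\psi\|^2=\sigma^2n\pi_n\{1+o_P(1)\}.$$

We have $\rho\ge\|\Pi_0\psi\|$, and the Cauchy–Schwarz inequality gives $\tau|\hat\theta-\theta|\le\|\Sigma^{1/2}(\hat\beta-\beta)\|$. So $\sqrt n|\kappa|=o_P(1)$. The derivative $V$ exists almost surely by Rademacher's theorem, and (B) follows.

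Finally, $\rho=\|\Pi_0\psi\|$ in setting (K). In setting (U),
$$\rho^2=\|\Pi_0\psi\|^2+\rho^2q^2\tau^2/\|u\|^2,$$
and $q^2\tau^2/\|u\|^2=o_P(1)$ by (16) and the chi-square bound. In both settings $\rho=\sigma\sqrt{n\pi_n}\{1+o_P(1)\}$. Substituting into $\mathrm{se}=\rho/(\tau\nu)$ completes the proof. ∎
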